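# Distribution-free and asymptotically shortest confidence sets for bubble dates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct confidence sets for the emergence, collapse and recovery dates in the four-regime bubble model, with any fixed number of bubbles. Their coverage is guaranteed in finite samples, whatever the autoregressive roots, the initial value and the distribution of the i.i.d. errors. The same sets are asymptotically as short, constant included, as the best sets of an oracle who knows the roots, the error density and the other dates. This holds uniformly over the speeds of explosion and collapse, including the boundary case of equal speeds. For a slowly emerging bubble we obtain the minimal length in closed form.

## 1 Introduction

Dating speculative episodes has been a standard econometric task since Phillips, Wu and Yu (2011) and Phillips, Shi and Yu (2015), who read the dates off recursive unit root tests. In the usual model a random walk turns explosive, collapses, and becomes a random walk again. This paper determines how precisely the three transition dates can be known, and gives confidence sets that reach this precision.

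Most of the theory concerns least squares. Chong (2001) and Pang et al. (2018) treated one break in an AR(1) coefficient. Harvey, Leybourne and Sollis (2017), Pang, Du and Chong (2021) and Kejriwal, Nguyen and Perron (2025) studied bubble models. Kurozumi and Skrobotov (2023, KS hereafter) derived the behavior of the recovery date estimator. With roots $1+c_a/T^a$ and $1-c_b/T^b$, the error in the emergence date vanishes, stays bounded or diverges according as $a<1/2$, $a=1/2$ or $a>1/2$. The error in the recovery date depends on the sign of $a-b$, and KS left a boundary case with $a=b$ open. Since a user does not know which case applies, these results do not directly yield confidence statements.

The closest work is Kurozumi and Skrobotov (2025). They report that intervals based on the limit law of the estimator perform poorly, and they invert break location tests instead. They derive the null limits of these tests under martingale difference errors and prove consistency against wrong break fractions. To our knowledge, neither a finite-sample guarantee nor an efficiency bound is available for bubble dates. In stationary models, short confidence sets for a break were developed by Siegmund (1988), Elliott and Müller (2007), Elliott, Müller and Watson (2015) and Eo and Morley (2015). Hore and Ramdas (2026) obtain finite-sample permutation sets and characterize their optimal score, but they need observations that are exchangeable within regimes.

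We prove three results for a single procedure. First, it has the nominal coverage in finite samples, for all roots and all i.i.d. error laws (Theorem 1). Second, for every positive error density with finite variance and Fisher information, it is asymptotically as short as any set with the same coverage given the earlier history. The competitor may know everything except the date in question (Theorems 2 and 3). The procedure needs no knowledge of $a$ or $b$. Third, we compute the bound for a slowly emerging bubble (Theorem 4). At the 95% level it is $12.10/(\mathcal I\delta^2y_k^2)$ observations, where $\mathcal I$ is the Fisher information, $1+\delta$ the explosive root and $y_k$ the level at emergence.

Several ingredients are borrowed. Maximizing a p-value over a preliminary region is due to Dufour (1990) and Berger and Boos (1994); Saha and Ramdas (2025) use a similar device for change points. Our region combines sign statistics (Campbell and Dufour, 1995) with multiscale constraints (Frick, Munk and Sieling, 2014; Fryzlewicz, 2024). The link between length and power is from Pratt (1961). Adaptation to the error density goes back to Stone (1975) and Bickel (1982), and for change points to Ritov (1990). The new work lies in making these ideas function without stationarity and uniformly over the regimes. In particular, we control the permutation distribution at wrong dates without deriving its limit.

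Section 2 sets out the model, and Section 3 gives the procedure and the theorems. Section 4 considers time-varying volatility, and Section 5 concludes. The appendices contain the proofs.

## 2 Model and Assumptions

We observe a nonrandom $y_0$ and
$$y_t=\phi_jy_{t-1}+\varepsilon_t,\qquad k_j<t\le k_{j+1},\quad j=0,\dots,3m,\tag{1}$$
where $0=k_0<k_1<\dots<k_{3m}<k_{3m+1}=T$. The roots satisfy $\phi_{3i}=1$, $\phi_{3i+1}>1$ and $\phi_{3i+2}<1$. Thus $k_{3i+1}$, $k_{3i+2}$ and $k_{3i+3}$ are the emergence, collapse and recovery dates of a bubble. Let $\theta$ collect the dates and roots, let $\mathcal F_t=\sigma(y_1,\dots,y_t)$, and put
$$L=\log T,\qquad N=\lceil T/L\rceil,\qquad n=\lceil Ne^{-\sqrt L}\rceil .$$

**Assumption 1.** $T\ge3$, $k_1\ge2N$, and the $\varepsilon_t$ are i.i.d.

Coverage requires nothing more. For the asymptotic results we add two conditions.

**Assumption 2.** The number $m$ is fixed. For some $\tau,\eta\in(0,1)$, every regime has length at least $\tau T$, and every non-unit root satisfies $T^{\eta-1}\le|\phi_j-1|\le1/2$.

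**Assumption 3.** The errors have mean zero, variance $\sigma^2<\infty$ and a fixed, positive, absolutely continuous density $f$ with $\mathcal I=\int (f')^2/f<\infty$.

Subject to Assumption 2, $\theta$ and $y_0$ may depend on $T$ arbitrarily, so our limits are uniform. Fixed roots and all exponents $a,b\in(0,1)$ are covered. The case $m=1$ is the KS model without its drifts of order $o(T^{-1/2})$. By Lemma 4 below, such drifts change the law of the sample by $o(1)$ in total variation.

## 3 Confidence Sets for Break Dates

The first step discards parameter values that fit badly. Let $\theta'$ be a candidate with the structure of (1) and $k_1'\ge2N$, and let $e_t(\theta')$ be its residuals. Let $\hat\beta$ be the fraction of positive values among $\Delta y_1,\dots,\Delta y_N$, and put $w_t(d)=\max\{-1,\min(1,dy_{t-1})\}$. Define $\mathcal B$ as the set of $\theta'$ such that
$$\sum_{t\in J}w_t(d)\big(1\{e_t(\theta')>0\}-\hat\beta\big)\le\frac1L\sum_{t\in J}w_t(d)^2+3L^3\tag{2}$$
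for all intervals $J\subset\{1,\dots,T\}$ and all $d\in\{\pm1,\pm1/2,\dots,\pm1/T\}$. We treat $m$ as given. It can be estimated by the smallest number of bubbles $\hat m$ for which (2) has a solution.

The second step uses an estimate of $f(e-x)/f(e)$. Let $\hat f$ be the Gaussian kernel density estimate from $\Delta y_1,\dots,\Delta y_N$ with bandwidth $h=L^{-4}$. Set $g=\hat f+1/L$ and
$$\hat\Lambda(e,x)=\frac{g(e-x)}{g(e)\max\{1/2,\hat\nu(x)\}},\qquad\hat\nu(x)=\frac1N\sum_{i=1}^N\frac{g(\Delta y_i-x)}{g(\Delta y_i)}.$$
Let $v=k_j'$ be an emergence or recovery date of $\theta'$, and let $\delta'=\phi_j'-\phi_{j-1}'$. Given numbers $e_{v-n+1},\dots,e_{v+n}$, rebuild a path from $y^*_{v-n}=y_{v-n}$ by
$$\begin{aligned}y_t^*&=\phi'_{j-1}y^*_{t-1}+e_t,&x_t^*&=\delta'y^*_{t-1}&&(t\le v),\\ y_t^*&=\phi'_jy^*_{t-1}+e_t,&x_t^*&=-\delta'y^*_{t-1}&&(t>v).\end{aligned}$$
Write $\langle u,v\rangle=\{t:u\wedge v<t\le u\vee v\}$, and define
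$$R=\sum_{|u-v|\le n}\ \prod_{t\in\langle u,v\rangle}\hat\Lambda(e_t,x_t^*),\qquad S=\log R+U/T,$$
where $U$ is an independent uniform variable on $[0,1]$ that breaks ties. The statistic $R$ adds up the estimated likelihood ratios of the competing dates $u$ against $v$.

The observed $S$ uses $e_t=e_t(\theta')$, with the same $U$ for all $\theta'$. Call the residuals with $v-n<t\le v+N$ the pool. Let $S^*$ use the first $2n$ entries of a uniformly random permutation of the pool, and a fresh uniform variable. Let $p(\theta')$ be the probability that $S^*\ge S$ given the data and $U$. If $v+N>T$, put $p(\theta')=1$. For an emergence or recovery date, our confidence set is
$$\hat{\mathcal C}_j=\{k_j':\ \theta'\in\mathcal B,\ p(\theta')>\alpha-3T^{-2}\}.$$
For a collapse date, a simpler set is enough:
$$\hat{\mathcal C}_j=\Big\{k_j':\ \theta'\in\mathcal B,\ |e_t(\theta')|\le\max_{i\le N}|\Delta y_i|\text{ for }t=k_j',k_j'+1\Big\}.$$

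**Theorem 1.** *Suppose that Assumption 1 holds and $3T^{-2}<\alpha<1$. Then $P(k_j\in\hat{\mathcal C}_j)\ge1-\alpha$ for every emergence and recovery date. For every collapse date, $P(k_j\in\hat{\mathcal C}_j)\ge1-3T^{-2}-2/(N+1)$.*

No moments are needed, and the breaks may be arbitrarily weak.

To describe the size of the sets, fix $\alpha$ and $j$, and write $k=k_j$, $\hat{\mathcal C}=\hat{\mathcal C}_j$, $\mathcal F=\mathcal F_{k-n}$ and
$$\delta=|\phi_j-\phi_{j-1}|,\qquad V_t=Ey_t^2,\qquad r=\Big\lceil\frac1{\delta^2V_k}\Big\rceil .$$

**Theorem 2.** *Suppose that Assumptions 1–3 hold.*

*(i) $P(\hat m=m)\to1$. For a collapse date, $P(\hat{\mathcal C}=\{k\})\to1$.*

*(ii) For an emergence or recovery date, $P(k\in\hat{\mathcal C}\mid\mathcal F)\to_p1-\alpha$, and for every $\gamma>0$,*
$$\lim_{M\to\infty}\limsup_{T\to\infty}P\big(\#\{v\in\hat{\mathcal C}:|v-k|>Mr\}>\gamma r\big)=0.$$
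*In particular, $|\hat{\mathcal C}|=O_p(r)$.*

*(iii) If in addition $\delta^2V_k\to\infty$, then $P(\hat{\mathcal C}\subset\{k\})\to1$.*

The scale $r$ has a simple meaning. Assigning one observation to the wrong regime shifts its residual by $\delta y_{t-1}$, and about $r$ such shifts are needed before the mistake becomes visible.

**Remark 1.** In the KS model, $r\asymp\max(1,T^{2a-1})$ at emergence. At recovery,
$$r\asymp\max\Big\{1,\frac{T^{2b}}{T^b+T\rho^2}\Big\},\qquad\rho=\phi_1^{k_2-k_1}\phi_2^{k_3-k_2}.$$
This gives $1$ for $a<b$ and $T^b$ for $a>b$. In the case left open in Remark 2 of KS, $a=b$ and the leading terms of $\log\rho$ cancel. Then $\log\rho=-(c+o(1))T^{1-2a}+o(1)$ with $c>0$. Hence $r\asymp T^a$ if $a<1/2$, and $r\asymp T^{2a-1}$ if $a\ge1/2$.

We turn to efficiency. Let $P_u$ be the law of the sample when $k_j$ is replaced by $u$ and everything else is unchanged. Any random set of dates $\mathcal C$ satisfies Pratt's identity
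$$\sum_uE_u|\mathcal C|=\sum_k\sum_uP_u(k\in\mathcal C).$$
The inner sum is the contribution of the date $k$ to the total expected size. As usual in local asymptotics, we restrict it to a neighborhood, and we condition on the earlier history:
$$\ell_M(\mathcal C)=\sum_{|u-k|\le Mr}P_u(k\in\mathcal C\mid\mathcal F).$$
By Theorem 2(ii), the part of $\hat{\mathcal C}$ that this restriction ignores is negligible in probability when $M$ is large.

**Theorem 3.** *Suppose that Assumptions 1–3 hold and $k$ is an emergence or recovery date. Let $\mathcal C$ be any sequence of possibly randomized sets, which may depend on $f$, the roots and the other dates. If $P(k\in\mathcal C\mid\mathcal F)\ge1-\alpha-o_p(1)$, then for every $\gamma>0$,*
$$\lim_{M\to\infty}\limsup_{T\to\infty}P\big(\ell_M(\hat{\mathcal C})>(1+\gamma)\,\ell_M(\mathcal C)\big)=0.\tag{3}$$
*More generally, there is an $\mathcal F$-measurable $Q>0$, with $Q/r$ and $r/Q$ bounded in probability, such that for every $\mathcal C$, whatever its coverage,*
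$$\lim_{M\to\infty}\limsup_{T\to\infty}P\Big(\ell_M(\hat{\mathcal C})>\ell_M(\mathcal C)+Q\{1-\alpha-P(k\in\mathcal C\mid\mathcal F)\}+\gamma r\Big)=0.\tag{4}$$

So ignorance of the roots and the error law costs nothing to first order, and neither does the finite-sample guarantee. By (4), a competitor can be shorter after some histories only by undercovering after those histories.

The bound is explicit when the level is locally almost constant and each observation carries little information. Let $W$ be a two-sided standard Brownian motion, and put $\zeta(s)=e^{W(s)-|s|/2}$ and $\Gamma=\int_{\mathbb R}\zeta(s)\,ds$. With $K_0$ and $K_1$ the modified Bessel functions, define $z_\alpha$ and $\lambda_\alpha$ by
$$z_\alpha e^{-z_\alpha}K_1(z_\alpha)=1-\alpha,\qquad\lambda_\alpha=4e^{-z_\alpha}K_0(z_\alpha).$$

**Theorem 4.** *Suppose that Assumptions 1–3 hold, that $k$ is an emergence or recovery date, and that $\delta^2V_k\to0$ and $\delta V_k\to\infty$.*

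*(i) $\mathcal I\delta^2y_k^2\,|\hat{\mathcal C}|\Rightarrow\operatorname{Leb}\{s:\zeta(s)\ge z_\alpha\Gamma/4\}$, and the limit has mean $\lambda_\alpha$.*

*(ii) Let these conditions hold uniformly as $k$ ranges over an interval $\mathcal U$ with $\delta|\mathcal U|\to\infty$, all other parameters being known. If $\liminf_T\min_{u\in\mathcal U}P_u(u\in\mathcal C)\ge1-\alpha$, then*
$$\liminf_{T\to\infty}\frac1{|\mathcal U|}\sum_{u\in\mathcal U}E_u\big[\mathcal I\delta^2y_u^2\,|\mathcal C|\big]\ge\lambda_\alpha .$$

Part (ii) asks only for unconditional coverage.

**Remark 2.** Theorem 4 applies to the emergence date in the KS model when $a>1/2$. For $\alpha=0.05$ we have $z_\alpha\approx0.0472$ and $\lambda_\alpha\approx12.10$. The symmetric interval based on the least squares limit of Pang et al. (2018), scaled by the observed level and using the quantile in Bai (1997), has length about $22\sigma^2/(\delta^2y_k^2)$. The optimal mean length is thus about 55% of this for Gaussian errors. It is about 27% for Laplace errors, where $\mathcal I\sigma^2=2$.

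## 4 Heteroskedastic Case

The permutation step relies on identically distributed errors. The first step uses only signs, and on its own it comes within a logarithmic factor of the scale $r$.

**Corollary 1.** *Let $T\ge3$, $k_1\ge2N$ and $\varepsilon_t=\sigma_t\xi_t$. Suppose that, for some filtration, $\sigma_t>0$ is predictable and the $\xi_t$ are adapted, identically distributed and independent of the past.*

*(i) With probability at least $1-3T^{-2}$, the sets $\{k_j':\theta'\in\mathcal B\}$ cover all $3m$ dates simultaneously.*

*(ii) Suppose also that Assumption 2 holds, that the $\xi_t$ satisfy Assumption 3, and that the $\sigma_t$ are nonrandom and lie between two positive constants. Then, with probability tending to one, each of these sets lies within $rL^9$ of its date.*

Part (i) allows GARCH-type and stochastic volatility. Part (ii) allows the nonstationary volatility considered by KS.

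## 5 Concluding Remarks

In the four-regime model with i.i.d. errors, finite-sample validity and full asymptotic efficiency can be achieved together for the bubble dates. One formula, $r=\lceil1/(\delta^2Ey_k^2)\rceil$, describes the attainable precision at all speeds of explosion and collapse.

We have not proved efficiency under heteroskedasticity, and we have not treated serially correlated errors. The tuning constants were chosen to shorten the proofs, and (2) will be conservative in samples of moderate size. We report no simulations. Sharper first-step regions and their numerical evaluation are left for future work.

# Appendix

Appendix A proves the theorems from the lemmas of Appendix B, and Appendix C proves the corollary. Of the theorems, the lemmas use only the bound on $P(\theta\notin\mathcal B)$ in the proof of Theorem 1.

The positive constants $c,C$ depend only on $f,m,\tau,\eta,\alpha$, and $C_M$ may also depend on the positive integer $M$. Except in the finite-sample statements, $T$ is large. The lemmas hold uniformly under Assumption 2. They therefore also apply under $P_u$ for $|u-k|\le n$, with $\tau/2$ in place of $\tau$. Note that $n=T^{1-o(1)}$, while $n/N$ is smaller than any negative power of $L$.

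Put $x_t=\delta y_{t-1}$ for $t\le k$ and $x_t=-\delta y_{t-1}$ for $t>k$. With $\Lambda(e,x)=f(e-x)/f(e)$, define
$$A(u)=\sum_{t\in\langle u,k\rangle}(x_t^2\wedge1),\quad Z_u=\prod_{t\in\langle u,k\rangle}\Lambda(\varepsilon_t,x_t),\quad\hat Z_u=\prod_{t\in\langle u,k\rangle}\hat\Lambda(\varepsilon_t,x_t),\quad X_M=\sum_{|u-k|\le Mr}Z_u.$$
At an emergence or recovery date, $Z_u=dP_u/dP$.

Let $\theta_v$ be $\theta$ with $k$ replaced by $v$. Let $r_v$, $R_v$ and $S_v$ be the scale and the observed statistics at $\theta_v$, so that $R_k=\sum_{|u-k|\le n}\hat Z_u$. Let $G_v$ be the conditional distribution function of $S_v$ given $\mathcal F_{v-n}$ under $P_v$. It is continuous and is determined by $y_0,\dots,y_{v-n}$, whose law is the same under $P$ and $P_v$.

## A. Proofs of Theorems

**Proof of Theorem 1.** Let $\beta=P(\varepsilon_t>0)$, and fix $J$ and $d$. The weights $w_t=w_t(d)$ are predictable. By Hoeffding's lemma,
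$$E\exp\Big\{\lambda\sum_Jw_t(1\{\varepsilon_t>0\}-\beta)-\frac{\lambda^2}8\sum_Jw_t^2\Big\}\le1.$$
Take $\lambda=4/L$. Outside an event of probability $T^{-8}$,
$$\sum_Jw_t(1\{\varepsilon_t>0\}-\beta)\le\frac1{2L}\sum_Jw_t^2+2L^2.$$
There are at most $2T^3$ pairs $(J,d)$. By Hoeffding's inequality, $|\hat\beta-\beta|\le L/\sqrt T$ outside an event of probability $2T^{-2}$, and then
$$|\hat\beta-\beta|\sum_J|w_t|\le L\Big(\sum_Jw_t^2\Big)^{1/2}\le\frac1{2L}\sum_Jw_t^2+\frac{L^3}2.$$
Hence $P(\theta\notin\mathcal B)\le3T^{-2}$.

Consider an emergence or recovery date. If $k+N>T$, then $p(\theta)=1$. Otherwise the pool at $\theta$ consists of i.i.d. errors independent of $\mathcal F$, and $\mathcal F$ determines $\hat\Lambda$ and $y_{k-n}$. Given $\mathcal F$ and the unordered pool, $S$ and $S^*$ have the same continuous law. So $p(\theta)$ is uniform given $\mathcal F$, which proves the first claim. The second follows because $P(|\varepsilon_t|>\max_{i\le N}|\varepsilon_i|)\le1/(N+1)$ for $t>N$. ∎

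**Proof of Theorem 2.** (i) The claim about $\hat m$ follows from $P(\theta\in\mathcal B)\to1$ and Lemma 2(a). Let $k$ be a collapse date, and suppose that $\theta'\in\mathcal B$ has $k_j'\ne k$. By Lemma 2(a), $|k_j'-k|\le L^9$. Take $t=k_j'$ if $k_j'>k$, and $t=k_j'+1$ otherwise. At this $t$ the true and candidate roots lie on opposite sides of one, so $|e_t(\theta')|\ge T^{\eta-1}|y_{t-1}|-|\varepsilon_t|$. By Lemma 1(a,d), with probability tending to one this exceeds $T$ for all such $\theta'$, while $\max_{i\le N}|\Delta y_i|\le T$. Together with Theorem 1 this proves (i).

(ii) By Lemmas 2 and 6(a), there is an event $\Omega$ with $P(\Omega)\to1$ on which $p(\theta)>\alpha$ implies $k\in\hat{\mathcal C}$, and on which
$$v\in\hat{\mathcal C}\quad\Longrightarrow\quad|v-k|\le rL^9,\quad A(v)\le L^4,\quad p(\theta_v)>\alpha-3/T.\tag{A.1}$$
We take $\Omega$ inside the event $\mathcal E$ of Lemma 3. Since $p(\theta)$ is uniform given $\mathcal F$, the events $\{k\in\hat{\mathcal C}\}$ and $\{p(\theta)>\alpha\}$ differ by an event of vanishing probability. This gives the conditional coverage.

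Let $Q_v'=\exp G_v^{-1}(1-\alpha/2)$. Markov's inequality and Lemma 5(a) give, for $K\ge1$,
$$P(Q_v'>Kr_v)\le\frac2\alpha P_v(e^{S_v}>Kr_v)\le CK^{-1/12}+C/T.\tag{A.2}$$
The residual at $\theta_v$ is $\varepsilon_t-x_t$ for $t\in\langle v,k\rangle$ and $\varepsilon_t$ elsewhere. Let $0<|v-k|\le rL^9$. Keeping in $R_v$ only the term $u=k$ and the next $r-1$ terms on the side away from $v$, we get
$$R_v\ge Y_v\sum_{0\le l<r}\hat Z_{k\pm l},\qquad Y_v=\prod_{t\in\langle v,k\rangle}\hat\Lambda(\varepsilon_t-x_t,-x_t).\tag{A.3}$$

Let $\Omega_M$ be the intersection of $\Omega$, the event $\mathcal H_M$ of Lemma 1(c), and the event that the sum in (A.3) is at least $r/M$ for both signs. By Lemmas 1(c) and 5(c), $\lim_M\liminf_TP(\Omega_M)=1$. On $\Omega_M$, every $v\in\hat{\mathcal C}$ with $i=|v-k|/r>M$ satisfies at least one of the following:

1. $A(v)\le L^4$ and $|p(\theta_v)-1+G_v(S_v)|>\alpha/4$;
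2. $Q_v'>i^{24}r_v$;
3. $A(v)\ge\sqrt i/3$ and $Y_v\le Ci^{26}$.

Indeed, if the first fails, then (A.1) gives $G_v(S_v)<1-\alpha/2$, so $R_v\le Q_v'$. If the second also fails, then $R_v\le Ci^{25}r$ by Lemma 1(b), and (A.3) gives the third.

The first event has probability $o(L^{-9})$ by Lemma 6(b). The second has probability at most $Ci^{-2}+C/T$ by (A.2). For the third, the bound (B.4) applies equally to $Y_v$, so Lemma 3(c) gives $E[Y_v^{-1/2}e^{cA(v)};\mathcal E]\le2$. Its probability on $\mathcal E$ is thus at most $Ci^{13}e^{-c\sqrt i/3}\le Ci^{-2}$. Summing over $Mr<|v-k|\le rL^9$,
$$E\big[\#\{v\in\hat{\mathcal C}:|v-k|>Mr\};\Omega_M\big]\le r\{C/M+o(1)\}.$$
This proves (ii).

(iii) Now $r=1$, so by (ii) it suffices to exclude each fixed $v-k\ne0$. Event 1 has vanishing probability, and $Q_v'=O_p(1)$. By Lemma 1(a,b), $|x_t|\to_p\infty$ for $t\in\langle v,k\rangle$. Hence $R_v\ge Y_v\to_p\infty$ by Lemma 3(a,c), and $P(v\in\hat{\mathcal C})\to0$. ∎

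**Proof of Theorem 3.** Write $S=S_k$, $G=G_k$, $\hat X=e^S$ and $Q=\exp G^{-1}(1-\alpha)$. Then $Q/r=O_p(1)$ by (A.2), and $r/Q=O_p(1)$ by Lemma 5(c).

Fix $M$. By passing to subsequences, we may assume that $\delta^2V_k$ either diverges or stays bounded. The bound that we obtain on the upper limit in (4) does not depend on the subsequence.

Suppose that $\delta^2V_k\to\infty$. Then $r=1$, and $Q\to_p1$ by Lemma 5(b). Theorem 2(ii), and Theorem 2(iii) under each $P_u$, give $\ell_M(\hat{\mathcal C})=1-\alpha+o_p(1)$. Since $\ell_M(\mathcal C)\ge P(k\in\mathcal C\mid\mathcal F)$, the probability in (4) tends to zero.

Suppose that $\delta^2V_k$ is bounded. For any $\mathcal C$,
$$\ell_M(\mathcal C)=E[X_M1\{k\in\mathcal C\}\mid\mathcal F]\ge QP(k\in\mathcal C\mid\mathcal F)-E[(Q-X_M)_+\mid\mathcal F].\tag{A.4}$$
Apply (A.1) and Lemma 6(b) under $P_u$, with $k$ as the candidate date. This gives
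$$\max_{|u-k|\le Mr}P_u\big(k\in\hat{\mathcal C},\ G(S)>1-\alpha+1/L\big)\to0.$$
Also $X_M\le\hat X+\sum_{|u-k|\le Mr}(Z_u-\hat Z_u)_+$, and the last sum has mean $o(r)$ by Lemma 5(b). Therefore
$$\begin{aligned}\ell_M(\hat{\mathcal C})&\le E[X_M1\{G(S)\le1-\alpha+1/L\}\mid\mathcal F]+o_p(r)\\&\le E[\hat X1\{G(S)\le1-\alpha\}\mid\mathcal F]+Q_k'/L+o_p(r)\\&=Q(1-\alpha)-E[(Q-\hat X)_+\mid\mathcal F]+o_p(r).\end{aligned}$$
Subtracting (A.4),
$$\ell_M(\hat{\mathcal C})-\ell_M(\mathcal C)-Q\{1-\alpha-P(k\in\mathcal C\mid\mathcal F)\}\le\frac{2r}M+QP\Big(\hat X-X_M>\frac{2r}M\,\Big|\,\mathcal F\Big)+o_p(r).$$
By Lemma 5(a,b), $P(\hat X-X_M>2r/M)\le CM^{-1/6}+o(1)$. Now (4) follows from (A.2) and Markov's inequality.

Finally, $\ell_M(\hat{\mathcal C})\ge E[X_11\{k\in\hat{\mathcal C}\}\mid\mathcal F]$. By Lemma 5(c) and Theorem 2(ii), $r/\ell_M(\hat{\mathcal C})=O_p(1)$ uniformly in $M$. So (4) implies (3). ∎

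**Proof of Theorem 4.** We first compute the constants. By Dufresne (1990), $\int_0^\infty\zeta$ has the law of $2/E_1$, where $E_1$ is standard exponential. So $\Gamma$ has the law of $2/E_1+2/E_2$ with $E_1,E_2$ independent. This is at most $4/z$ exactly when both $E_i$ exceed $z/2$ and $(E_1-z/2)(E_2-z/2)\ge z^2/4$. By lack of memory,
$$P(\Gamma\le4/z)=e^{-z}\int_0^\infty e^{-t-z^2/(4t)}dt=ze^{-z}K_1(z).$$
The derivative of the right side is $-ze^{-z}(K_0+K_1)=z(e^{-z}K_0)'$. With $q=4/z_\alpha$, it follows that
$$P(\Gamma\le q)=1-\alpha,\qquad E[\Gamma;\Gamma\le q]=\lambda_\alpha.$$
By the Cameron–Martin formula, $\zeta(s+\cdot)/\zeta(s)$ has the law of $\zeta$ under the measure with density $\zeta(s)$. Hence $P(\Gamma\le q\zeta(-s))=E[\zeta(s);\Gamma\le q]$, and likewise $P(\Gamma=q\zeta(-s))=0$. Integrating over $s$ shows that the limit in (i) has mean $\lambda_\alpha$.

Next we find the limit of the likelihood ratios. Let $\mu=E(y_k\mid\mathcal F)$ and $\varrho=1/(\mathcal I\delta^2\mu^2)$. The assumptions give $\delta r\to0$ and $r\delta^2V_k\to1$. Let $|u-k|,|t-k|\le Mr$. Under $P_u$ and given $\mathcal F$, $y_t$ has mean $\mu(1+o(1))$. Its conditional variance is at most $Cn$ at an emergence date and at most $C/\delta$ at a recovery date. In both cases
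$$E_u(y_t-\mu)^2=o(V_k).\tag{A.5}$$
With Lemma 1(a), this shows that $\varrho/r$ and $r/\varrho$ are $O_p(1)$, that $y_t/\mu\to_p1$, and that $r_u/r\to1$.

Define $Z_u^\circ$ like $Z_u$, with $y_{t-1}$ replaced by $\mu$. By Lemma 4, (B.2) and (A.5), $\sum_{|u-k|\le Mr}|Z_u-Z_u^\circ|=o_p(r)$. Given $\mathcal F$, the processes $\log Z^\circ_{k\pm l}$, $l\ge0$, are independent random walks with steps $\log\Lambda(\varepsilon,\mp\delta\mu)$, and $\delta\mu\to_p0$. By local asymptotic normality (van der Vaart, 1998, Theorem 7.2), the sum of $\lfloor\varrho\rfloor$ steps converges to $N(-1/2,1)$. For row-wise i.i.d. arrays, such convergence implies convergence of the partial sum process to the corresponding Brownian motion with drift (Kallenberg, 2002, Theorem 16.14). Using Lemma 5(a,b), we conclude that
$$\big(Z_{k+\lfloor\varrho\,\cdot\rfloor},\ R_k/\varrho\big)\Rightarrow(\zeta,\Gamma)\quad\text{in }L^1_{\rm loc}\times\mathbb R,\tag{A.6}$$
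conditionally on $\mathcal F$ in probability. In particular, $Q/\varrho\to_pq$.

(i) Say that two events are equivalent if their symmetric difference has vanishing probability. By the proof of Theorem 2(ii) and Lemma 6(b), $\{k\in\hat{\mathcal C}\}$ is equivalent to $\{e^{S_k}\le Q\}$, and hence to $\{\mathcal I\delta^2y_k^2R_k\le q\}$.

Let $v=k+O(r)$. The same argument shows that $\{v\in\hat{\mathcal C}\}$ is equivalent to $\{\mathcal I\delta^2y_v^2R_v\le q\}$ under $P_v$. Since $1/Z_v=O_p(1)$ under $P$, events of vanishing $P_v$-probability have vanishing $P$-probability. Lemma 5(a,b), applied under $P_v$ and under $P$, then gives $R_v=R_k/Z_v+o_p(r)$. So under $P$, the event $\{v\in\hat{\mathcal C}\}$ is equivalent to $\{R_k\le q\varrho Z_v\}$, uniformly in $|v-k|\le Mr$.

Sum the indicators over these $v$ and apply (A.6). The continuous mapping theorem applies because $\{s:\Gamma=q\zeta(s)\}$ is almost surely a null set. Theorem 2(ii) disposes of the remaining dates as $M\to\infty$. This proves (i).

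(ii) As in (A.4), for $k\in\mathcal U$,
$$\sum_{|u-k|\le Mr}E_u\big[\varrho^{-1}1\{k\in\mathcal C\}\big]\ge qP(k\in\mathcal C)-E(q-X_M/\varrho)_+.$$
Let $T\to\infty$ and then $M\to\infty$. By (A.6) and Lemma 5(a,b), the lower limit of the right side is at least $q(1-\alpha)-E(q-\Gamma)_+=\lambda_\alpha$, uniformly in $k$. By (A.5), replacing $\varrho^{-1}$ by $\mathcal I\delta^2y_u^2$ changes the left side by $o(1)$. Sum over those $k$ whose neighborhoods lie in $\mathcal U$. These are all but $O(M/\delta)=o(|\mathcal U|)$ of the dates, and the resulting sum is at most $\sum_{u\in\mathcal U}E_u[\mathcal I\delta^2y_u^2|\mathcal C|]$. ∎

## B. Lemmas

Assumptions 1–3 are in force throughout.

**Lemma 1.** *(a) $P(|y_t|\le\gamma\sqrt{V_t})\le C\gamma^{2/3}$ for $t\ge1$ and $\gamma>0$. With probability tending to one, $T^{-3}\le|y_t|/\sqrt{V_t}\le T$ and $|\varepsilon_t|\le T$ for all $t\ge1$.*

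*In (b)–(d), $k=k_j$ is an emergence or recovery date, and $k_c$ is the collapse date of the same bubble.*

*(b) $r\le C/\delta$, and $V_t\ge cV_k$ for $|t-k|\le n$. Also $E_uy_t^2\le C_MV_k$ for $|u-k|,|t-k|\le Mr$, and $r_v\le C(r+|v-k|)$ for $|v-k|\le n$.*

*(c) Let $\mathcal H_M$ be the event that $A(u)\ge\frac13\sqrt{|u-k|/r}$ whenever $Mr\le|u-k|\le n$. Then $P(\mathcal H_M)\ge1-CM^{-1/6}$.*

*(d) $V_{k_c}\ge e^{cT^\eta}$, $c\le V_{t+1}/V_t\le C$ for $t\ge1$, and $\phi_j^{4n}\max_{|t-k|\le2N}V_t\le e^{-cT^\eta}V_{k_c}$.*

**Proof.** (a) Write $y_t=Ey_t+\sum_sa_s\varepsilon_s$ and $a^2=\sum_s a_s^2$. The reciprocal of the Fisher information is superadditive over independent summands (Stam, 1959). So $y_t$ has information at most $\mathcal I/a^2$. A density is bounded by the $L^1$ norm of its derivative, and hence by the square root of its information. This proves the bound when $\sigma^2a^2\ge\gamma^{2/3}V_t$.

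Otherwise we may assume $\gamma\le1/8$. Then $(Ey_t)^2\ge3V_t/4$, and Chebyshev's inequality bounds the probability by $4\sigma^2a^2/V_t\le4\gamma^{2/3}$. The second claim follows from a union bound and Chebyshev's inequality.

(b) In a regime with root $\phi$ we have $V_t=\phi^2V_{t-1}+\sigma^2$. So $V_t\ge V_k$ for $k\le t\le k+n$. Let $k-n\le t\le k$. At an emergence date, $V_k\ge\sigma^2\tau T$ and $V_t\ge V_k-\sigma^2n$. At a recovery date, $V_t\ge\sigma^2/(4\delta)$ and $V_k\le V_t+\sigma^2/\delta$. In both cases $V_t\ge cV_k$ and $V_k\ge c/\delta$, whence $r\le C/\delta$.

The laws $P_u$ and $P$ agree up to time $k-Mr$. Therefore
$$E_uy_t^2\le(1+\delta)^{4Mr}\{(1-\delta)^{-2Mr}V_k+2Mr\sigma^2\}\le C_MV_k.$$
If $|v-k|\ge1/\delta$, then $r_v\le C/\delta\le C|v-k|$. Otherwise $E_vy_v^2$ equals $V_v$ for $v\le k$ and is at least $(1-\delta)^{2/\delta}V_k$ for $v>k$, so $r_v\le Cr$.

(c) Let $2^ir\le n$. Since $\delta^2V_{t-1}\ge c/r$, part (a) gives $P(x_t^2<2^{-i/2}/r)\le C2^{-i/6}$ for $k-n<t\le k+n$. By Markov's inequality, with probability at least $1-C2^{-i/6}$, half of the terms of each sum $A(k\pm2^ir)$ are at least $2^{-i/2}/r$. Then $A(k\pm2^ir)\ge2^{i/2-1}$. Take a union bound over $2^i>M/2$, and use the monotonicity of $A$ on each side of $k$.

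(d) The first two claims follow from the recursion and $V_t\ge\sigma^2$. Let $|t-k|\le2N$. At an emergence date, $V_{k_c}\ge\phi_j^{2(\tau T-2N)}V_t$. At a recovery date, $\phi_j=1$ and $V_t\le\phi_{j-1}^{\tau T}V_{k_c}+\sigma^2T$. Both give the last claim. ∎

**Lemma 2.** *The following hold with probability tending to one.*

*(a) No candidate with fewer than $m$ bubbles satisfies (2). Every $\theta'\in\mathcal B$ has $|k_j'-k_j|\le rL^9$ for every $j$, where $r$ is the scale at $k_j$. At a collapse date, $r=1$.*

*(b) For $\theta'\in\mathcal B$, each of the two roots of a bubble with collapse date $k_c$ is within $e^{CL^9}V_{k_c}^{-1/2}$ of its true value.*

*(c) For $\theta'\in\mathcal B$ and each emergence or recovery date, $A(k_j')\le L^4$.*

**Proof.** Write $w_t=w_t(d)$. Let $\chi_t=|w_t|$ if $\varepsilon_t$ lies strictly between $0$ and $-w_t$, and $\chi_t=0$ otherwise. Since $f$ is bounded below on $[-1,1]$, we have $E(\chi_t\mid\mathcal F_{t-1})\ge2cw_t^2$. As $0\le\chi_t\le1$, this gives $E(e^{-\chi_t}\mid\mathcal F_{t-1})\le e^{-cw_t^2}$. So with probability at least $1-2/T$,
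$$\sum_J\chi_t\ge c\sum_Jw_t^2-4L\quad\text{for all }J,d.$$
We work on the intersection of this event, $\{\theta\in\mathcal B\}$, the event in Lemma 1(a), and the events $\mathcal H_M$ with $M=\lfloor L^8\rfloor$.

Suppose that $\theta'$ satisfies (2), and that throughout $J$ the true root minus the candidate root has the sign of $d$ and modulus at least $|d|$. Then
$$w_t\big(1\{e_t(\theta')>0\}-1\{\varepsilon_t>0\}\big)\ge\chi_t.$$
Adding (2) for $(\theta',d)$ and for $(\theta,-d)$ gives $\sum_J\chi_t\le2L^{-1}\sum_Jw_t^2+6L^3$. Hence $\sum_Jw_t^2\le CL^3$. Taking $|d|=1/\lceil2/\delta\rceil$, we conclude that
$$\sum_J(x_t^2\wedge1)\le CL^3\quad\text{if the root error has constant sign and modulus at least }\delta/2\text{ on }J.\tag{B.1}$$

(a) Let $l=\lfloor rL^9\rfloor$. Then $A(k\pm l)\ge L^4$. At an emergence or recovery date this follows from $\mathcal H_M$. At a collapse date, Lemma 1(a,d) gives $r=1$ and $|x_t|\ge1$ for $|t-k|\le l$.

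If $\theta'$ had no date in $(k-l,k+l)$, its root would be constant on $(k-l,k+l]$. It would then be wrong by at least $\delta/2$ on one side of $k$, contradicting (B.1). The $3m$ neighborhoods are disjoint because $l=o(T)$. So $\theta'$ has at least $3m$ dates. If it has exactly $3m$, its $j$th date lies in the $j$th neighborhood.

(b) By (a), there is an interval $J$ of $\lfloor L^9\rfloor$ dates, within $2L^9$ of $k_c$, that belongs to the regime in question under both $\theta$ and $\theta'$. By Lemma 1(a,d), $|y_{t-1}|\ge Y:=e^{-CL^9}V_{k_c}^{1/2}\ge1$ on $J$. Suppose that the root error exceeded $T/Y$. Then for one of $d=\pm1$, $w_t(d)$ would equal the sign of $e_t(\theta')$ throughout $J$. The left side of (2) would be at least $|J|\min(\hat\beta,1-\hat\beta)$. This violates (2), since $\hat\beta\to_p\beta\in(0,1)$.

(c) By (b), the root error on $\langle k_j',k_j\rangle$ is constant and has modulus at least $\delta/2$. Apply (B.1). ∎

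For the next lemmas, let $\psi=\sqrt f$, let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$, and write $a_x=a(\cdot-x)$ and $Da=a_x-a$ for a function $a$. We have $\|\psi'\|^2=\mathcal I/4$. The function $\|D\psi\|^2$ is continuous, is positive for $x\ne0$, behaves like $\mathcal Ix^2/4$ at zero, and tends to $2$ at infinity. Hence
$$c(x^2\wedge1)\le\|D\psi\|^2=E\big(\Lambda(\varepsilon,x)^{1/2}-1\big)^2\le C(x^2\wedge1).\tag{B.2}$$

We use the inequality $P(\sup|F_K-F|>x)\le2e^{-2Kx^2}$ for the empirical distribution function of $K$ i.i.d. draws from $F$ (Massart, 1990). Applied to $\varepsilon_1,\dots,\varepsilon_N$, it shows that $\mathcal E=\{\sup|F_N-F|\le L/\sqrt T\}$ has probability at least $1-2T^{-2}$. Define $\tilde\Lambda$ like $\hat\Lambda$, with $\hat\nu(x)$ replaced by $\nu(x)=\int g_xf/g$.

**Lemma 3.** *The following hold uniformly on $\mathcal E$. Expectations are over $\varepsilon\sim f$ with $g$ held fixed.*

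*(a) $|\log\hat\Lambda-\log\tilde\Lambda|\le L^{16}T^{-1/2}(|x|\wedge1)$, and $\log\hat\Lambda$ is $T$-Lipschitz in each argument.*

*(b) $E\tilde\Lambda(\varepsilon,x)\le1$. For fixed $M$ and $|x|\le M$, equality holds and $E(\tilde\Lambda(\varepsilon,x)^{1/2}-\Lambda(\varepsilon,x)^{1/2})^2\le o(1)x^2$.*

*(c) Both $E\tilde\Lambda(\varepsilon,x)^{1/2}$ and $E\tilde\Lambda(\varepsilon+x,x)^{-1/2}$ are at most $e^{-c(x^2\wedge1)}$. Both tend to zero as $T$ and $|x|$ tend to infinity.*

**Proof.** Take any sequence of samples in $\mathcal E$. Integration by parts gives $|\int a\,d(F_N-F)|\le LT^{-1/2}\|a'\|_1$. Let $f_h$ be the convolution of $f$ with the kernel. Then $\|\hat f-f_h\|_\infty$ and $\|\hat f'-f_h'\|_\infty$ are at most $CL^9T^{-1/2}$. Since $\|\hat f'-f_h'\|_1\le C/h$, we also get $\|\hat f'-f_h'\|=O(T^{-1/5})$.

The density $f$ is bounded and $f'=2\psi\psi'\in L^2$. So $f$ is $\frac12$-Hölder, and $\|f_h-f\|_\infty\le C/L^2$. It follows that $g\ge\max(f,f_h)$ and that $g\to f$ uniformly.

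(a) We have $1/L\le g\le C$, $\|g'\|_1\le C/h$ and $\|g'\|_\infty+\|g''\|_1\le C/h^2$. So $g_x/g$ and its derivative in $x$ have total variation at most $CL^{14}$. Hence $\hat\nu-\nu$ and its derivative are bounded by $CL^{15}T^{-1/2}$, and $\hat\nu(0)=\nu(0)$. This gives the first claim. The second holds because $|g'/g|$ and $|\hat\nu'|$ are at most $CL^9$.

(b) Let $\hat\psi=\sqrt g$. Convolution does not increase Fisher information, so
$$\|\hat\psi'\|\le\big\|f_h'/(2\sqrt{f_h})\big\|+\sqrt L\,\|\hat f'-f_h'\|\le\|\psi'\|+o(1).$$
Since $\hat\psi\to\psi$ uniformly, $\hat\psi'\to\psi'$ weakly in $L^2$. By the display, the convergence is strong. Thus $\|D\hat\psi-D\psi\|\le o(1)|x|$.

Let $\omega=\psi/\hat\psi$. It lies in $(0,1]$ and tends to one locally uniformly. The family $\{D\psi/x:0<|x|\le M\}$ is relatively compact in $L^2$, because it extends continuously to $x=0$. Therefore, uniformly in $|x|\le M$,
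$$\|\omega D\hat\psi-D\psi\|+\|\omega_xD\hat\psi-D\psi\|\le o(1)|x|.\tag{B.3}$$
Now $\omega\hat\psi_x-\psi_x=\omega D\hat\psi-D\psi$ and $\|\omega\hat\psi_x\|^2=\nu(x)$. So $\nu(x)\to1$, and $\tilde\Lambda^{1/2}\psi=\omega\hat\psi_x/\|\omega\hat\psi_x\|$ is a unit vector within $o(1)|x|$ of $\psi_x=\Lambda^{1/2}\psi$. The bound $E\tilde\Lambda\le1$ holds for all $x$ by definition.

(c) Let $|x|\le M$. By (b), $1-E\tilde\Lambda^{1/2}=\frac12\|\tilde\Lambda^{1/2}\psi-\psi\|^2\ge\frac14\|D\psi\|^2$, and (B.2) gives the first bound. Next,
$$E\tilde\Lambda(\varepsilon+x,x)^{-1/2}=\{\nu(x)\nu(-x)\}^{1/2}\,E\tilde\Lambda(\varepsilon,-x)^{1/2}.$$
A change of variable gives
$$2-\nu(x)-\nu(-x)=\int Dg\,D(\omega^2)=\int D\hat\psi\cdot(\hat\psi+\hat\psi_x)D\omega\cdot(\omega+\omega_x).$$
Here $\hat\psi D\omega=D\psi-\omega_xD\hat\psi$ and $\hat\psi_xD\omega=D\psi-\omega D\hat\psi$. By (B.3) and the Cauchy–Schwarz inequality, the integral is $o(1)x^2$. So $\{\nu(x)\nu(-x)\}^{1/2}\le1+o(1)x^2$, which gives the second bound.

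For all $x$ we have $\nu(x)\le\int\hat f_x+\int f/(Lg)\le2$. Hence both expectations are at most $\sqrt2$ times
$$\int\hat\psi_x\omega\psi\le\int\psi_x\psi+\|\hat f^{1/2}-\psi\|+\int\frac f{\sqrt{Lg}}.$$
The first term vanishes as $|x|\to\infty$. The other two vanish as $T\to\infty$, by Scheffé's lemma and dominated convergence. This proves the last claim. For $M$ large enough, it also proves the two bounds on $|x|>M$. ∎

The next lemma is a standard Hellinger bound.

**Lemma 4.** *Let $\Upsilon_t,\Upsilon_t'\ge0$ be finitely many adapted variables with conditional means one. Let $h_t=E[(\sqrt{\Upsilon_t}-\sqrt{\Upsilon_t'})^2\mid\mathcal F_{t-1}]$ and $H=\sum h_t$. Then $E[\,|\prod\Upsilon_t-\prod\Upsilon_t'|;H\le\gamma]\le2\sqrt\gamma$.*

**Proof.** We may take $\gamma\le1$. Replace $\Upsilon_t'$ by $\Upsilon_t$ from the first time at which $\sum_{s\le t}h_s>\gamma$. This time is predictable, so we may assume that $H\le\gamma$ always. The product $\prod\{\sqrt{\Upsilon_t\Upsilon_t'}/(1-h_t/2)\}$ has mean one, and $\prod(1-h_t/2)\ge1-\gamma/2$. Hence $E(\sqrt{\prod\Upsilon_t}-\sqrt{\prod\Upsilon_t'})^2\le\gamma$. Apply the Cauchy–Schwarz inequality. ∎

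**Lemma 5.** *Let $k$ be an emergence or recovery date.*

*(a) For all $M,K\ge1$,*
$$P\Big(\sum_{Mr<|u-k|\le n}\hat Z_u>\frac rM\Big)\le CM^{-1/6}+\frac CT,\qquad P(R_k>Kr)\le CK^{-1/12}+\frac CT.$$

*(b) If $\delta^2V_k$ is bounded, then $\max_{|u-k|\le Mr}E(Z_u-\hat Z_u)_+\to0$ and $\sum_{|u-k|\le Mr}|Z_u-\hat Z_u|=o_p(r)$. If $\delta^2V_k\to\infty$, then $R_k\to_p1$.*

*(c) For either sign, $r/\sum_{0\le l<r}Z_{k\pm l}$ and $r/\sum_{0\le l<r}\hat Z_{k\pm l}$ are $O_p(1)$.*

**Proof.** Define $\tilde Z_u$ with $\tilde\Lambda$ in place of $\hat\Lambda$. We work on $\mathcal E\in\mathcal F_N$. By Lemma 3(a),
$$|\log(\hat Z_u/\tilde Z_u)|\le L^{16}\sqrt{nA(u)/T}\le L^{-2}\sqrt{A(u)}.\tag{B.4}$$
By Lemma 3(c) and successive conditioning,
$$E\big[\tilde Z_u^{1/2}e^{cA(u)}\mid\mathcal F_{u\wedge k}\big]\le1.\tag{B.5}$$

(a) These bounds give $E[\hat Z_u^{1/2};A(u)>L^2]\le e^{-cL^2/2}$. So the terms with $A(u)>L^2$ sum to at most $T^{-2}$, outside an event of probability $1/T$. All other terms satisfy $\hat Z_u\le2\tilde Z_u$.

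For $i\ge M$, let $b=k\pm ir$. Let $\Sigma_b$ be the sum of $\tilde Z_u$ over the next $r$ dates beyond $b$, moving away from $k$ and staying within distance $n$ of $k$. Then $\Sigma_b=\tilde Z_b\Sigma_b'$, where $\Sigma_b'$ is a sum of products over the intervals $\langle u,b\rangle$. If $b<k$, then $\Sigma_b'$ is $\mathcal F_b$-measurable and has mean at most $r$, by Lemma 3(b). If $b>k$, then $E(\Sigma_b'\mid\mathcal F_b)\le r$. In both cases (B.5) gives $E[\Sigma_b^{1/2}e^{cA(b)}]\le\sqrt r$. Since the square root is subadditive,
$$E\Big[\Big(\frac1r\sum_{Mr<|u-k|\le n}\tilde Z_u\Big)^{1/2};\mathcal H_M\Big]\le2\sum_{i\ge M}e^{-c\sqrt i/3}\le\frac CM.$$
Markov's inequality and Lemma 1(c) give the first bound. For the second, take $M=\lceil\sqrt K\rceil$ and use $E\sum_{|u-k|\le Mr}\tilde Z_u\le3Mr$.

(b) Suppose that $\delta^2V_k$ is bounded. Let $\mathcal K$ be the intersection of $\mathcal E$ with the event $\sum_{k-Mr<t\le k+Mr}x_t^2\le K$. By Lemma 1(b), $P_u(\mathcal K^c)\le C_M(1+\delta^2V_k)/K+o(1)$ for all $|u-k|\le Mr$, including $u=k$.

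Apply Lemma 4 to the factors of $Z_u$ and $\tilde Z_u$, replacing $\tilde\Lambda$ by $\Lambda$ whenever $x_t^2>K$. By Lemma 3(b), $H\le o(1)K$ on $\mathcal K$. With (B.4), this gives $E[|Z_u-\hat Z_u|;\mathcal K]\to0$ uniformly in $u$. Since $E[Z_u;\mathcal K^c]=P_u(\mathcal K^c)$, letting $K\to\infty$ proves both claims.

Suppose that $\delta^2V_k\to\infty$. Then $r=1$, and $|x_t|\to_p\infty$ for fixed $t-k$ by Lemma 1(a,b). By Lemma 3(a,c), $\hat Z_u\to_p0$ for fixed $u-k\ne0$. Now use (a).

(c) The case $r=1$ is trivial. If $r\ge2$, then $r\delta^2V_k\le2$. Let $\gamma\in(0,1)$ and $0\le l<\gamma r$. Compare the factors of $Z_{k\pm l}$ with the constant one in Lemma 4. By (B.2) and Lemma 1(b), $EH\le C\gamma$. Splitting at $H=\gamma^{2/3}$ gives $P(Z_{k\pm l}<1/2)\le C\gamma^{1/3}$. So with probability at least $1-C\gamma^{1/3}$, half of these terms are at least $1/2$, and their sum is at least $\gamma r/4$. Part (b) transfers the bound to $\hat Z$. ∎

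**Lemma 6.** *Let $k$ be an emergence or recovery date.*

*(a) With probability tending to one, $|p(\theta')-p(\theta_v)|\le2/T$ for all $\theta'\in\mathcal B$, where $v=k_j'$.*

*(b) For $|v-k|\le n/2$, $\ E[\,|p(\theta_v)-1+G_v(S_v)|;A(v)\le L^4]\le CL^2e^{-\sqrt L/6}$.*

**Proof.** (a) By Lemma 2(a), the pool lies within $2N$ of $k$ and contains no other date of $\theta'$. Put
$$\gamma=|\phi'_{j-1}-\phi_{j-1}|+|\phi_j'-\phi_j|,\qquad\Phi=\phi_j^n,\qquad Y=T+\max_{|t-k|\le2N}|y_t|.$$
Lemmas 1(a,d) and 2(b) show that $\Phi^2Y\gamma\le e^{-cT^\eta}$.

The residuals in the pool at $\theta_v$ are bounded by $Y$, and they differ from those at $\theta'$ by at most $\gamma Y$. Under either parameter, products of roots over the rebuilt window are at most $2\Phi$. So for any ordering of the pool, the rebuilt paths are bounded by $Cn\Phi Y$ and differ by at most $Cn^2\Phi^2Y\gamma$. By Lemma 3(a), the two values of $\log R$ differ by at most $CT^4\Phi^2Y\gamma\le T^{-2}$. The tie-breaking term in $S^*$ has density at most $T$, and the claim follows.

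(b) Let $x_t'=x_t$ if $t\in\langle v,k\rangle$ and $\sum_{s\in\langle v,k\rangle,\,s\le t}(x_s^2\wedge1)\le L^4$. Let $x_t'=0$ otherwise. This sequence is predictable, and $\sum_t(x_t'^2\wedge1)\le L^4$. On $\{A(v)\le L^4\}$ the residuals at $\theta_v$ equal $e_t'=\varepsilon_t-x_t'$. Let $\hat G$ be the distribution function of $S^*$ computed from the pool $(e_t')$. It suffices to bound $E\sup|\hat G-G_v|$.

We use the block representation of Hoeffding (1963). Let $K=\lfloor\sqrt{N/n}\rfloor$. For a permutation $\pi$ of the pool, cut its first $2nK$ entries into $K$ consecutive blocks. Evaluate $S$ on each block, with independent uniform variables, and let $G^\pi$ be the empirical distribution function of these $K$ values. Averaging $G^\pi$ over $\pi$ and the uniform variables gives $\hat G$. So $E\sup|\hat G-G_v|$ is at most the average over $\pi$ of $E\sup|G^\pi-G_v|$.

Fix $\pi$, and let $\mathcal T$ be the set of the $2nK$ time indices that it uses. Under the measure with density $\prod_{t\in\mathcal T}\Lambda(\varepsilon_t,x_t')$, the variables $e_t'$, $t\in\mathcal T$, are i.i.d. with density $f$ and independent of $\mathcal F_{v-n}$. Under that measure the $K$ values are conditionally i.i.d. from $G_v$, so $\sup|G^\pi-G_v|$ has mean at most $2/\sqrt K$. By Lemma 4, (B.2) and Markov's inequality, for every $\gamma>0$,
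$$E\sup|G^\pi-G_v|\le\frac2{\sqrt K}+2\sqrt\gamma+\frac C\gamma E\sum_{t\in\mathcal T}(x_t'^2\wedge1).$$
Each index belongs to $\mathcal T$ for a fraction at most $2nK/N$ of the permutations. So the last expectation averages to at most $2L^4\sqrt{n/N}$. The choice $\gamma=(L^4\sqrt{n/N})^{2/3}$ gives the bound $CL^2(n/N)^{1/6}$. ∎

## C. Proof in the Heteroskedastic Case

**Proof of Corollary 1.** (i) The variables $1\{\varepsilon_t>0\}=1\{\xi_t>0\}$ are identically distributed and independent of the past. This is all that was used to show $P(\theta\notin\mathcal B)\le3T^{-2}$ in the proof of Theorem 1.

(ii) The claim is Lemma 2(a). Its proof rests on part (i), Lemma 1(a,c), and the first two claims of each of Lemma 1(b) and 1(d). Those arguments use four properties of the errors:

- they are independent and have mean zero;
- their variances lie between two positive constants;
- their Fisher informations are bounded;
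- their densities are bounded below on $[-1,1]$.

All four hold here, so the same proofs apply with different constants. ∎
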